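\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bbk}{\Bbbk}
\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\es}{\mathfrak s}
\newcommand{\gS}{\mathcal S}
\newcommand{\vp}{\varphi}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\md}{/\!\!/}

\begin{document}

\title{Frames of covariants and the symmetric invariants of semi-direct products for spin and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

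\begin{abstract}
Panyushev and Yakimova determined the modules $V$ over a spin or symplectic group for which $\g\ltimes V$ has a free algebra of symmetric invariants. We give a simpler proof. The negative cases all reduce, through slice representations, to a single example. The positive cases follow from a few explicit formulas by degeneration and by gluing in codimension one. We also add one pair to the list.
\end{abstract}
\maketitle

\section*{Introduction}

The ground field $\bbk$ has characteristic zero. Extension of scalars does not affect the questions studied here, so we take $\bbk$ algebraically closed. For a Lie algebra $\es$, write $I(\es)=\gS(\es)^{\es}=\bbk[\es^*]^{\es}$ for its algebra of symmetric invariants.

By Chevalley's theorem, $I(\g)$ is a polynomial ring if $\g$ is reductive. Takiff~\cite{T} proved the same for the semi-direct product of $\g$ with its adjoint module, and Panyushev and Yakimova settled the question for $\mathbb Z_2$-contractions~\cite{P07,Y14,Y17}. These results led to the problem of finding all modules $V$ over simple groups $G$ for which $I(\g\ltimes V)$ is polynomial. We call this property (FA). Some $\SL_n$-modules are treated in~\cite{YA}, the exceptional groups in~\cite{PYe}, and the spin and symplectic groups in~\cite{PY}.

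Our subject is the main theorem of~\cite{PY}, recalled below as Theorem~\ref{main}. Its original proof, the only one known to us, relies on the ``codim--2'' property, on sums of degrees, and on earlier polynomiality theorems for contractions, Takiff algebras and centralisers of nilpotent elements. Several pairs need long individual arguments, above all $(\Spin_{12},2\vp_5)$.

We use none of these tools as input. What we quote is invariant theory of reductive groups: the lists of modules with a free algebra of invariants, their generic stabilisers, and Luna's slice theorem. A symmetric invariant is viewed as a covariant with values in the stabilisers, and a system of covariants generates as soon as it does so generically and stays independent in codimension one. This test is a pointwise form of Yakimova's criterion in~\cite{Y17}. The savings come from three sources.
\begin{itemize}
\item (FA) passes to all slice representations. Every negative case then reduces to $(\SL_r,\bbk^r\oplus\bbk^{r*})$ with $r\geqslant4$.
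\item If two summands of $V$ have one basic invariant each, the test can be made after fixing a generic vector in each of them in turn. No degrees have to be followed.
\item One interpolation formula gives the generators for $(\Sp_{2n},\vp_2)$, for $(\SL_{2n},\Lambda^2\oplus\Lambda^{2*})$ and for $(\Spin_{12},2\vp_5)$.
\end{itemize}
We also amend the February 2018 version of~\cite{PY} in two places. The positive pair $(D_4,2\vp_1+2\vp_3)$ is missing from its table, and one stabiliser for $(B_5,\vp_5)$ is misidentified; see Remarks~\ref{missing} and~\ref{B5rmk}.

Section~\ref{s1} collects standard facts. Section~\ref{s2} contains the general lemmas, the tables and the theorem. Section~\ref{s3} treats the examples in type $A$ on which the rest depends. The orthogonal and symplectic cases occupy Sections~\ref{s4} and~\ref{s5}.

\smallskip\noindent\emph{Notation.}
The stabiliser and the isotropy group of a point $x$ are $\q_x$ and $Q_x$. An open set is \emph{big} if its complement has codimension at least two. Simple modules are denoted by their highest weights, numbered as in~\cite{PY}, and $m\vp_i$ means $m$ copies of $\vp_i$. Thus $\vp_1$ is the defining module, and the (half-)spin modules are $\vp_n$ in type $B_n$ and $\vp_{n-1},\vp_n$ in type $D_n$. The adjugate of a matrix $Z$ is $\adj Z$.

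\section{Preliminaries on invariants and coadjoint representations}\label{s1}

Throughout, $Q$ is a connected algebraic group without non-trivial characters, and $G$ is connected and semisimple. In a $Q$-module $W$, every irreducible $Q$-stable divisor is the zero set of an irreducible invariant. Rational invariants are quotients of polynomial ones, so by Rosenlicht's theorem the transcendence degree of $\bbk[W]^Q$ is the codimension of a generic orbit.

A positively graded domain is a polynomial ring if and only if its local ring at the irrelevant ideal is regular. The free generators can then be chosen homogeneous for any finer grading.

\begin{lm}[cf. {\cite[Prop.~5.2]{JS}}]\label{diff}
Suppose that $I(\q)$ is freely generated by $p_1,\dots,p_l$. Then the differentials $dp_i$ form a basis of $\q_\eta$ at a generic $\eta\in\q^*$, and they are linearly independent on a big open set.
\end{lm}
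\begin{proof}
The first claim holds because $l$ is the codimension of a generic orbit. An irreducible divisor on which the differentials are dependent would be $Q$-stable, hence of the form $D=\{g(p_1,\dots,p_l)=0\}$ with $g$ irreducible. The ring $I(\q)/(g)$ embeds in $\bbk[D]$. So at a generic point of $D$ the restrictions of the $dp_i$ to the tangent space span a space of dimension $l-1$. The conormal $dg\ne0$ is also a combination of the $dp_i$. Hence they span a space of dimension $l$, a contradiction.
\end{proof}

We say that $(Q,W)$ has \emph{rank one} if $\bbk[W]^Q=\bbk[f]$ for a non-constant homogeneous $f$, and $\{f=1\}$ is a single orbit. Then $f$ is irreducible. For a semisimple group with reductive generic stabiliser, the second condition follows from the first~\cite[Theorem~7.15]{PV}. We need the following known pairs of rank one, with their generic isotropy groups~\cite{E,I,Po,GG}:
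\[
\begin{array}{lll}
(\Spin_n,\bbk^n):\Spin_{n-1}, & (\SL_{2n},\Lambda^2):\Sp_{2n}, & (G_2,\bbk^7):\SL_3,\\
(B_3,\vp_3):G_2, & (B_4,\vp_4):\Spin_7, & (B_5,\vp_5):\SL_5,\\
(D_6,\vp_5):\SL_6, & (D_7,\vp_6):G_2\times G_2, & (C_3,\vp_3):\SL_3.
\end{array}
\]
The pair $(D_5,2\vp_4)$ also has rank one, with generic stabiliser of type $G_2$.

Finally, we recall Luna's theorem~\cite{L}. Let $Gx\subset W$ be a closed orbit, $L=G_x$, and $U$ an $L$-stable complement to $\g x$. The pair $(L,U)$ is the \emph{slice} at $x$. There is $h\in\bbk[U]^L$ with $h(0)\ne0$ such that $U_h\md L\to W\md G$ is \'etale and the map $[g,u]\mapsto g(x+u)$ induces an isomorphism
\begin{equation}\label{luna}
G\times^LU_h\simeq W\times_{W\md G}(U_h\md L).
\end{equation}

\section{Coadjoint representations of semi-direct products via covariants}\label{s2}

Let $\es=\q\ltimes V$ and $W=V^*$. An element of $\gS(\es)$ is a polynomial map $W\to\gS(\q)$. The group $\exp(V)$ acts on $\q^*\times\{x\}$ by translations, which fill the annihilator of $\q_x$. Hence, as in~\cite[Section~2]{Y17}, the algebra $I(\es)$ equals
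\[
R=R(Q,W)=\{F\colon W\to\gS(\q)\mid F\text{ is polynomial and $Q$-equivariant, }F(x)\in\gS(\q_x)\text{ for all }x\}.
\]
It is enough to check the last condition for generic $x$. We call the elements of $R$ \emph{covariants}. Their values lie in $I(\q_x)$.

The algebra $R=\bigoplus R_d$ is graded by the degree $d$ in $\q$, called the \emph{order}, and also by the degree on each summand of $W$. We have $R_0=\bbk[W]^Q$, so (FA) implies that $\bbk[W]^Q$ is polynomial. Trivial summands of $W$ only add free variables, and we drop them without comment. For semisimple $G$, the modules $V$ and $V^*$ differ by an automorphism of $G$, so we need not distinguish them.

\subsection{Frames}
Covariants $F_1,\dots,F_\ell$ of positive orders form a \emph{frame} if
\begin{itemize}
\item[(F1)] the values $F_i(x)$ generate $I(\q_x)$ for generic $x$, and
\item[(F2)] these values are algebraically independent for all $x$ in a big open set.
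\end{itemize}
By the Jacobian criterion, independence is an open condition on $x$. So (F2) holds if there is a point of independence in $W$ and on every irreducible $Q$-stable divisor.

\begin{lm}[cf. {\cite[Lemma~3.5]{Y17}}]\label{frame}
A frame freely generates $R$ over $R_0$. In particular, a pair with a frame has {\rm(FA)} if $\bbk[W]^Q$ is polynomial.
\end{lm}
\begin{proof}
Let $F\in R_d$. On a big open set, the monomials of order $d$ in the $F_i(x)$ are linearly independent. The value $F(x)$ lies in their span generically, hence everywhere on this set. Its coefficients are regular there, so they extend to polynomials on $W$. They are unique, hence invariant.
\end{proof}

\begin{ex}[cf. \cite{T,PYt}]\label{takiff}
If $I(\q)$ is freely generated by homogeneous $p_1,\dots,p_l$, then the maps $dp_i\colon\q^*\to\q$ form a frame by Lemma~\ref{diff}. Thus $I(\q\ltimes\q^{\rm ab})$ is polynomial, with the same degrees as $I(\q\oplus\q)$.
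\end{ex}

Let $\h$ be a generic stabiliser for $(G,W)$, and let $p\in I(\h)$ be a homogeneous element spanning an $\operatorname{Aut}(\h)$-stable line. Examples are the coefficients of the characteristic polynomial for $\gt{sl}_r$, and all non-zero homogeneous invariants in types $G_2$ and $B_3$. For generic $x$ we obtain a well-defined line $\bbk p_x\subset I(\g_x)$, and so an equivariant rational map $W\dashrightarrow\mathbb P(\gS^d\g)$. Write it as a polynomial map $\hat p\colon W\to\gS^d\g$ with coprime coordinates. We call $\hat p$ the \emph{lift} of $p$.

The lift is non-zero on a big open set, and every polynomial map with generic values in $\bbk p_x$ is a multiple of it. In particular, $\hat p$ is unique up to a scalar. Therefore it is homogeneous on each summand of $W$ and semi-invariant under $G$. As $G$ has no characters, $\hat p\in R_d$.

\begin{ex}[cf. \cite{Y17,PYc}]\label{small}
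If $\h=0$, the empty system is a frame. If $\h=\gt{sl}_2$ or $\dim\h=1$, then $I(\h)=\bbk[p]$ and $\hat p$ is a frame.
\end{ex}

\subsection{Slices, gluing and degeneration}
For slices at generic vectors of a summand, the next lemma is contained in~\cite[Prop.~3.5]{PYe}.

\begin{lm}[Slices]\label{slice}
If $(G,W)$ has {\rm(FA)} and $(L,U)$ is a slice with $L$ semisimple and connected, then $(L,U)$ has {\rm(FA)}.
\end{lm}
\begin{proof}
An element of $\gS^d\g$ lies in $\gS^d\g_w$ if and only if it is killed by the derivation $\gS^d\g\to\gS^{d-1}\g\otimes W$ extending $\xi\mapsto\xi w$. So $R_d$ is the kernel of a $\bbk[W]^G$-linear map between two modules of equivariant maps. Kernels and $G$-invariants commute with flat base change, and \'etale maps preserve the Lie algebras of isotropy groups. Hence~\eqref{luna} gives
\[
R(L,U)_h\simeq R(G,W)\otimes_{\bbk[W]^G}\bbk[U]^L_h .
\]
The right side is \'etale over a polynomial ring. Since $h(0)\neq0$, the graded domain $R(L,U)$ is regular at its irrelevant ideal.
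\end{proof}

Suppose that $W=W_1\oplus W'$, where $(G,W_1)$ has rank one with basic invariant $f_1$. Fix $x_1\in W_1$ with $f_1(x_1)\neq0$. The slice at $x_1$ is $(G_{x_1},W')$, up to a trivial summand. We write $(G,W)\to(G_{x_1},W')$ and call this the \emph{reduction along $W_1$}. The use of several summands in the next lemma goes back to~\cite{PYe,PY}.

\begin{lm}[Gluing]\label{glue}
Let $F_1,\dots,F_\ell$ be equivariant rational maps $W\dashrightarrow\gS^{d_i}\g$ that are homogeneous on $W_1$. Suppose that their restrictions to $x_1+W'$ form a frame for $(G_{x_1},W')$. Then they are regular on $\{f_1\ne0\}$, satisfy {\rm(F1)}, and are independent on a big open subset of $\{f_1\neq0\}$.

If the hypothesis also holds for a second summand $W_2\subset W'$ of rank one, then the $F_i$ form a frame for $(G,W)$.
\end{lm}
\begin{proof}
The map $\bbk^\times\times G\times W'\to\{f_1\ne0\}$, $(t,g,w)\mapsto g(tx_1+w)$, is smooth and surjective. It pulls $F_i$ back to $t^{m_i}g\,F_i(x_1+w)$ for some $m_i$. This gives the first claim. The second follows because $\{f_1=f_2=0\}$ has codimension two.
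\end{proof}

Note that a lift $\hat p$ restricts on $x_1+W'$ to the lift of $p$ for $(G_{x_1},W')$. Indeed, a divisor of zeros in $W'$ would sweep out a divisor of zeros in $W$.

Part (iii) of the following lemma is essentially~\cite[Theorem~2.3]{PYe}. We prove it by counting dimensions.

\begin{lm}[Degeneration]\label{degen}
Let $(Q,W)$ have rank one, let $f(x)=1$, and suppose that $Q_x$ acts trivially on $I(\q_x)$. Grade $\bar R=R/fR$ by order.
\begin{itemize}
\item[(i)] $\bar R$ is a domain with the same Hilbert series as $I(\q_x)$. If $\bar R$ is polynomial, then so is $R$.
\item[(ii)] Suppose that $Qy$ is dense in $\{f=0\}$. Then evaluation at $y$ embeds $\bar R$ in $I(\q_y)$. If $\bar R$ is polynomial, there is a frame consisting of homogeneous maps.
\item[(iii)] In {\rm(ii)}, $\bar R$ is polynomial whenever $I(\q_x)$ and $I(\q_y)$ are polynomial with the same degrees.
\end{itemize}
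\end{lm}
\begin{proof}
An element $p\in I(\q_x)$ defines an equivariant map $gx\mapsto gp$ on $\{f=1\}$. Split this map into eigenvectors for the roots of unity of order dividing $\deg f$, acting on $W$ by scalars. Each piece extends to a homogeneous map on $\{f\ne0\}$, which becomes a covariant after multiplication by a power of $f$. Thus evaluation at $x$ identifies $R/(f-1)R$ with $I(\q_x)$. Each $R_d$ is a graded torsion-free $\bbk[f]$-module, hence free. So $R/fR$ has the same Hilbert series as $R/(f-1)R$.

The ideal $fR$ consists of the covariants vanishing on the irreducible divisor $\{f=0\}$. This shows that $\bar R$ is a domain and gives the embedding in (ii). Then (iii) follows by comparing Hilbert series.

If $\bar R$ is polynomial, bi-homogeneous representatives $F_i$ of its generators freely generate $R$ over $\bbk[f]$. They satisfy (F1). In the situation of (ii) they are independent at $y$, hence also at a generic point and, by homogeneity, on all of $\{f\neq0\}$. This gives (F2).
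\end{proof}

\subsection{The tables and the main theorem}
Let $G$ be $\Spin_n$ with $n\geqslant7$, or $\Sp_{2n}$. The latter includes $\Spin_3$ and $\Spin_5$. The groups $\Spin_4$ and $\Spin_6$ belong to type $A$; as in the tables of~\cite{PY}, only their modules $m\vp_1$ are considered.

We use the following result, obtained by combining the lists of Schwarz~\cite{S} and Adamovich--Golovina~\cite{AG} with Elashvili's tables~\cite{E}. \emph{Suppose that $V^G=0$ and $V\ne\g$. Then $\bbk[V]^G$ is polynomial and the generic stabiliser $\h$ is non-zero if and only if $(G,V)$ occurs in Table~\ref{tab1} or~\ref{tab2}, up to an automorphism of $G$.}

\begin{table}[ht]
\caption{Orthogonal groups}\label{tab1}
\small
\begin{tabular}{p{9.3cm}|c|c|c}
$(G,V)$ & $\h$ & (FA) & see\\ \hline
$(\SO_n,m\vp_1)$, $m\leqslant n-2$ & $\gt{so}_{n-m}$ & $+$ & \ref{so}\\
$(B_3,\vp_3)$, $(D_5,2\vp_4)$ & $G_2$ & $+$ & \ref{hG2}\\
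$(D_5,\vp_4)$ & $\gt{so}_7\ltimes\bbk^8$ & $+$ & \ref{hG2}\\
$(B_4,\vp_4)$; $(D_6,\vp_5)$ & $B_3$; $A_5$ & $+$ & \ref{spinors}\\
$(D_7,m\vp_1+\vp_6)$, $m=0;1;2$ & $2G_2$; $2A_2$; $2A_1$ & $+$ & \ref{spinors}\\
$(B_6,\vp_6)$; $(B_6,\vp_1+\vp_6)$, $(D_6,\vp_5+\vp_6)$ & $2A_2$; $2A_1$ & $+$ & \ref{spinors}\\
$(B_5,\vp_5)$ & $A_4$ & $+$ & \ref{B5}\\
$(B_3,2\vp_3)$, $(D_4,\vp_1+\vp_3+\vp_4)$, $(B_4,2\vp_1+\vp_4)$, $(D_5,3\vp_1+\vp_4)$ & $A_2$ & $+$ & \ref{chains}\\
$(D_4,\vp_1+\vp_3)$, $(B_4,\vp_1+\vp_4)$, $(D_5,2\vp_1+\vp_4)$ & $G_2$ & $+$ & \ref{chains}\\
$(D_5,\vp_1+\vp_4)$ & $B_3$ & $+$ & \ref{chains}\\
$(D_6,2\vp_5)$ & $3A_1$ & $+$ & \ref{D6}\\ \hline
$B_3$: $2\vp_1+\vp_3$, $\vp_1+2\vp_3$, $3\vp_3$;\newline
$B_4$: $3\vp_1+\vp_4$, $\vp_1+2\vp_4$;\quad $B_5$: $3\vp_1+\vp_5$;\newline
$D_4$: $3\vp_1+\vp_3$, $2\vp_1+2\vp_3$, $2\vp_1+\vp_3+\vp_4$;\newline
$D_5$: $4\vp_1+\vp_4$, $2\vp_1+2\vp_4$, $2\vp_1+\vp_4+\vp_5$, $3\vp_4$, $2\vp_4+\vp_5$;\newline
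$D_6$: $4\vp_1+\vp_5$ & $A_1$ & $+$ & \ref{small}\\ \hline
$(B_3,\vp_1+\vp_3)$, $(D_4,2\vp_1+\vp_3)$, $(B_4,2\vp_4)$, $(D_5,\vp_1+2\vp_4)$, $(D_5,\vp_1+\vp_4+\vp_5)$, $(B_5,2\vp_1+\vp_5)$, $(D_6,3\vp_1+\vp_5)$ & $A_2$ & $-$ & \ref{neg}\\
$(D_5,\vp_4+\vp_5)$, $(B_5,\vp_1+\vp_5)$, $(D_6,2\vp_1+\vp_5)$ & $A_3$ & $-$ & \ref{neg}\\
$(D_6,\vp_1+\vp_5)$ & $A_4$ & $-$ & \ref{neg}\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Symplectic groups}\label{tab2}
\small
\begin{tabular}{l|c|c|c}
$(G,V)$ & $\h$ & (FA) & see\\ \hline
$(C_n,m\vp_1)$, $m\leqslant2n-1$ & $\gS^2\bbk^{2n-m}$ & $+$ & \ref{sp}\\
$(C_n,\vp_2)$; $(C_n,\vp_1+\vp_2)$ & $nA_1$; abelian & $+$ & \ref{selfadj}\\
$(C_3,\vp_3)$ & $A_2$ & $+$ & \ref{C3}\\
$(C_3,\vp_1+\vp_3)$; $(C_3,2\vp_2)$ & $A_1$; $\gt t_1$ & $+$ & \ref{small}\\ \hline
\end{tabular}
\end{table}

\begin{thm}[{\cite[Theorem~2.13]{PY}}]\label{main}
Let $V$ be a $G$-module with $V^G=0$. The algebra $I(\g\ltimes V)$ is polynomial exactly in the following cases:
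\begin{itemize}
\item[(i)] $V=\g$;
\item[(ii)] up to an automorphism of $G$, the pair $(G,V)$ is marked with $+$ in Table~\ref{tab1} or~\ref{tab2};
\item[(iii)] $\bbk[V]^G$ is polynomial and the generic isotropy group is finite.
\end{itemize}
\end{thm}

We know that (FA) forces $\bbk[V]^G$ to be polynomial. Cases (i) and (iii) are Examples~\ref{takiff} and~\ref{small}. So it remains to justify the signs in the tables, and the last columns say where this is done.

\begin{rmk}\label{missing}
The pair $(D_4,2\vp_1+2\vp_3)$ does not appear in~\cite[Table~1]{PY}. Up to triality it is the reduction of $(B_4,\vp_1+2\vp_4)$ along $\vp_1$. Hence it has (FA) and $\h=\gt{sl}_2$. Otherwise our tables are rearrangements of those in~\cite{PY}.
\end{rmk}

\section{Examples in type $A$}\label{s3}

Let $v\in E$ and $\phi\in E^*$ satisfy $\phi(v)\ne0$. Identify $\gt{gl}(\ker\phi)$ with $\{M\in\gt{gl}(E)\mid Mv=0,\ \phi M=0\}$. The restriction to this subalgebra of the linear form $\tr(Z\,\cdot)$ is given by the compression of $Z$ to $\ker\phi$ along $v$. By Cramer's rule, the characteristic polynomial of this compression is
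\begin{equation}\label{compress}
\phi\bigl(\adj(\lambda-Z)v\bigr)/\phi(v).
\end{equation}

\begin{prop}[cf. \cite{YA}]\label{bad}
For $r\geqslant4$, the pair $(\SL_r,\bbk^r\oplus\bbk^{r*})$ does not have {\rm(FA)}.
\end{prop}
\begin{proof}
Here $R_0=\bbk[t]$ with $t=\phi(v)$, and the generic stabiliser is $\gt{sl}(\ker\phi)$. For $\xi\in\gt{sl}_r$ put $z=\phi(\xi v)$. By~\eqref{compress}, the characteristic polynomial of the compression of $t\xi$ is polynomial in $(v,\phi,\xi)$ and congruent to $\lambda^{r-1}+z\lambda^{r-2}$ modulo $t$.

Let $p_d$ be the trace of the $d$-th power of the traceless part of the compression. Then $t^dp_d$ is polynomial, and $t^dp_d\equiv c_dz^d \pmod t$. Here $c_d$ is the value of $p_d$ at the matrix $\operatorname{diag}(-1,0,\dots,0)$ of size $r-1$. Since $r-1\geqslant3$, both $c_2$ and $c_3$ are non-zero. So $\hat p_d=t^dp_d$ for $d=2,3$.

We have $R_1=0$, $R_2=R_0\hat p_2$ and $R_3=R_0\hat p_3$. If $R$ were polynomial, then $t,\hat p_2,\hat p_3$ would be among its free generators. But $c_3^2\hat p_2^{\,3}-c_2^3\hat p_3^{\,2}\in tR$.
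\end{proof}

Suppose that we are given commuting copies of $\gt{sl}_2$ in $\g$, labelled by distinct numbers $\lambda_1,\dots,\lambda_n$. Let $C_j\in\gS^2\g$ be their Casimir elements, normalised by the trace form of $\bbk^2$. Put $P(\lambda)=\prod(\lambda-\lambda_j)$, and define $\Phi(\lambda)=\sum_{i<n}\Phi_i\lambda^i$ by
\begin{equation}\label{interp}
\Phi(\lambda_j)=P'(\lambda_j)^2\,C_j,\qquad j=1,\dots,n.
\end{equation}
The $\Phi_i$ form a basis of the span of the $C_j$. Scaling the labels multiplies each $\Phi_i$ by a power of the scalar. Adding $s$ to all labels replaces $\Phi(\lambda)$ with $\Phi(\lambda-s)$.

Let $E=\bbk^{2n}$ be symplectic, and let $\mathcal A\simeq\vp_2\oplus\bbk$ be the $\Sp(E)$-module of self-adjoint operators. For $x\in\mathcal A$ we have $\det(\lambda-x)=P(\lambda)^2$ with $P$ monic and $P(x)=0$. The coefficients of $P$ freely generate $\bbk[\mathcal A]^{\Sp(E)}$. A generic $x$ has eigenplanes $E_j$ with eigenvalues $\lambda_j$, and its stabiliser is $\bigoplus\gt{sl}(E_j)$. The semi-direct product attached to $\vp_2$ is a $\mathbb Z_2$-contraction of $\gt{sl}_{2n}$, first treated in~\cite{Y14}. The polarisation linking the two pairs below is taken from~\cite[Section~5]{PY}.

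\begin{prop}\label{selfadj}
The maps $\Phi_i$ form a frame for $(\Sp_{2n},\mathcal A)$. The algebra $R(\Sp_{2n},\vp_2)$ is polynomial, with generators of total degrees $2,3,\dots,2n$. The pair $(\Sp_{2n},\mathcal A\oplus E)$ also has a frame.
\end{prop}
\begin{proof}
The operator $\Pi(\lambda)=P(\lambda)(\lambda-x)^{-1}$ is polynomial in $x$ and $\lambda$. Its coefficient of $\lambda^i$ is a monic polynomial in $x$ of degree $n-1-i$. For generic $x$, the operator $\Pi(\lambda_j)$ is $P'(\lambda_j)$ times the projection onto $E_j$. Identifying $\g^*=\g=\gS^2E$, we get
\[
\Phi(\lambda)(\xi)\equiv\tr\bigl((\xi\Pi(\lambda))^2\bigr)\pmod{P(\lambda)}.
\]
So $\Phi_i$ is a covariant of total degree $2n-i$, and (F1) holds.

For $v\in E$, let $\sum_{i<n}\Psi_i(x,v)\lambda^i$ be the remainder of $(\Pi(\lambda)v)^2\in\g[\lambda]$ modulo $P$. Its value at $\lambda_j$ is $P'(\lambda_j)^2v_j^2$, where $v_j\in E_j$ is the component of $v$. The $v_j^2$ form a basis of the abelian stabiliser of a generic $(x,v)$. So the $\Psi_i$ are covariants satisfying (F1).

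Let $\Omega$ be the set of $(x,v)$ such that $v,xv,\dots,x^{n-1}v$ are linearly independent. The stabiliser of a generic $x$ has a dense orbit in $E$, so every invariant on $\mathcal A\oplus E$ is a function of $P$. Every monic $P$ of degree $n$ occurs on $\Omega$: take for $x$ the sum of a companion matrix and its transpose. Thus $\Omega$ meets every invariant divisor, and so it is big. Its projection to $\mathcal A$ is big as well.

On $\Omega$ the coefficients of $\Pi(\lambda)v$ are linearly independent. Hence every $b\in\bbk[\lambda]/(P)$ equals $\phi(\Pi(\lambda)v)$ for some $\phi\in E^*$. The linear form $\phi^2$ on $\g$ then takes $\sum\Psi_i\lambda^i$ to $b^2$. Squares span $\bbk[\lambda]/(P)$, so the $\Psi_i(x,v)$ are linearly independent. This is (F2) for the $\Psi_i$.

Finally, the differential of $\Phi_i(x)$ at $\xi=v^2$ is a non-zero multiple of $\Psi_i(x,v)$. This gives (F2) for the $\Phi_i$.
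\end{proof}

The next statement implies~\cite[Prop.~3.1]{PY}.

\begin{prop}\label{twoforms}
For $(A,B)\in\Lambda^2E\oplus\Lambda^2E^*$, label the simple ideals of the generic stabiliser in $\gt{sl}(E)$ by the double eigenvalues of $AB$. Then the $\Phi_i$ form a frame for $(\SL(E),\Lambda^2E\oplus\Lambda^2E^*)$.
\end{prop}
\begin{proof}
The $\Phi_i$ are equivariant rational maps, homogeneous in $A$ and in $B$. Fixing a non-degenerate $A$, or a non-degenerate $B$, gives the pair $(\Sp_{2n},\mathcal A)$ with $x=AB$. Apply Proposition~\ref{selfadj} and Lemma~\ref{glue}.
\end{proof}

\section{Classification in the orthogonal case}\label{s4}

\subsection{Negative cases}

\begin{thm}\label{neg}
None of the eleven pairs marked with $-$ in Table~\ref{tab1} has {\rm(FA)}.
\end{thm}
\begin{proof}
Write $N_r=(\SL_r,\bbk^r\oplus\bbk^{r*})$. We have the reductions
\begin{gather*}
(D_6,3\vp_1+\vp_5)\to(B_5,2\vp_1+\vp_5)\to(D_5,\vp_1+\vp_4+\vp_5)\to(B_4,2\vp_4),\\
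(D_5,\vp_1+2\vp_4)\to(B_4,2\vp_4)\to(B_3,\vp_1+\vp_3)\to N_4,\qquad (D_4,2\vp_1+\vp_3)\to(B_3,\vp_1+\vp_3),\\
(D_6,2\vp_1+\vp_5)\to(B_5,\vp_1+\vp_5)\to(D_5,\vp_4+\vp_5),\qquad(D_6,\vp_1+\vp_5)\to N_6 .
\end{gather*}
The arrows leaving $(B_4,2\vp_4)$ and $(D_6,\vp_1+\vp_5)$ are taken along a spinor summand, and the others along $\vp_1$.

For $(D_5,\vp_4+\vp_5)$, write $W=\Lambda\bbk^5$ and take $x=1+e_1\wedge\dots\wedge e_5$. Its isotropy group is $\SL_5$. The connected centraliser of $\SL_5$ is a one-dimensional torus acting on the two terms with opposite weights. So $Gx$ is closed by Luna's criterion~\cite[\S6.11]{PV}. Since $\g/\gt{sl}_5=\bbk\oplus\Lambda^2\oplus\Lambda^3$, the slice is $N_5$. Now apply Lemma~\ref{slice} and Proposition~\ref{bad}.
\end{proof}

\subsection{Positive cases}

We begin with a construction that serves both classical series. Let $E$ be the defining module, with invariant form $b$. Identify $\g$ with $\Lambda^2E$ in the orthogonal case and with $\gS^2E$ in the symplectic case. Then $\xi\in\g^*$ is a bilinear form on $E$.

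For a linearly independent tuple $x=(v_1,\dots,v_m)$, put $E_x=\langle v_1,\dots,v_m\rangle^\perp$ and $e=\dim E_x$. Then $\g_x$ is $\Lambda^2E_x$ or $\gS^2E_x$. Let $X$ be the matrix whose columns are the forms $b(v_i,\cdot)$. The bordered determinant
\begin{equation}\label{border}
\det\begin{pmatrix}\lambda b+\xi&X\\X^t&0\end{pmatrix}=\sum_d F_d(x)(\xi)\,\lambda^{e-d}
\end{equation}
is a non-zero multiple of $\det\bigl((\lambda b+\xi)|_{E_x}\bigr)$. Hence the $F_d$ are covariants.

The Gram map is a submersion on independent tuples. So the corank of $b|_{E_x}$, which equals that of the Gram matrix, is at most $1$ on a big open set in the orthogonal case, and at most $2$ in the symplectic case.

\begin{prop}\label{so}
The pair $(\SO_n,m\vp_1)$, $m\leqslant n-2$, has a frame.
\end{prop}
\begin{proof}
Take $F_2,F_4,\dots,F_{2[e/2]}$. If $e$ is even, replace $F_e$ with the Pfaffian of $\left(\begin{smallmatrix}\xi&X\\-X^t&0\end{smallmatrix}\right)$, whose square is $\pm F_e$. When $b|_{E_x}$ is non-degenerate, the values are the basic invariants of $\gt{so}(E_x)$.

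In corank one, write $E_x=E_0\perp E_1$, where $E_0$ is a plane containing the radical. For block-diagonal $\xi$,
\begin{equation}\label{block}
\det\bigl((\lambda b+\xi)|_{E_x}\bigr)=\det(\xi|_{E_0})\cdot\det\bigl((\lambda b+\xi)|_{E_1}\bigr).
\end{equation}
Since $b|_{E_1}$ is non-degenerate, the $[e/2]$ non-zero coefficients of this product are algebraically independent.
\end{proof}

The next two results reprove base cases known from~\cite{PYe,Y17,PY}.

\begin{lm}\label{G2}
The lifts $\hat p_2,\hat p_3$ form a frame for $(G_2,\bbk^7)$. Each has degree at least $2$ on $\bbk^7$.
\end{lm}
\begin{proof}
Let $y$ be a highest weight vector; its weight is $2\alpha_1+\alpha_2$. Its orbit is dense in $\{f=0\}$, so $\hat p_d(y)\ne0$. Let $\gt i\subset\g_y$ be the smallest subspace with $\hat p_d(y)\in\gS(\gt i)$. It is stable under $G_y$, which contains a maximal unipotent subgroup and the $\SL_2$ of the long root $\alpha_2$. Hence $\gt i$ contains the root vectors for $3\alpha_1+2\alpha_2$ and $3\alpha_1+\alpha_2$.

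In particular, $\hat p_d(y)$ is not a power of a vector. But algebraically dependent forms of degrees $2$ and $3$ are multiples of powers of one linear form. So $\hat p_2(y)$ and $\hat p_3(y)$ are independent, and we have a frame.

If $\hat p_d$ has degree $m$ on $\bbk^7$, then $\hat p_d(y)$ has weight $m(2\alpha_1+\alpha_2)$. It involves the highest root vector, and $\alpha_1$ has a non-negative coefficient in every weight of $\g_y$. Hence $2m\geqslant3$.
\end{proof}

\begin{prop}\label{hG2}
The pairs $(B_3,\vp_3)$, $(D_5,2\vp_4)$ and $(D_5,\vp_4)$ have {\rm(FA)}. The first has a frame.
\end{prop}
\begin{proof}
In the first two cases $\h$ has type $G_2$, so all its automorphisms are inner and Lemma~\ref{degen} applies. Thus $\bar R$ is a domain with Hilbert series $(1-s^2)^{-1}(1-s^6)^{-1}$. Choose $0\ne a\in\bar R_2$ and $c\in\bar R_6\setminus\bbk a^3$. A homogeneous relation between $a$ and $c$ is a power of $a$ times a binary form in $a^3$ and $c$. It splits into linear factors, which is impossible in a domain. So $\bar R=\bbk[a,c]$ is polynomial. For $(B_3,\vp_3)$ the quadric $\{f=0\}$ has a dense orbit, so there is a frame.

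The pair $(D_5,\vp_4)$ has an open orbit with isotropy group $\Spin_7\ltimes\bbk^8$~\cite{I}. This orbit is big, as there are no non-constant invariants. So evaluation at one of its points identifies $R$ with $I(\gt{so}_7\ltimes\bbk^8)=R(B_3,\vp_3)$.
\end{proof}

\begin{thm}\label{spinors}
The pairs $(B_4,\vp_4)$ and $(D_6,\vp_5)$ have frames. The pairs $(D_7,m\vp_1+\vp_6)$ with $m\leqslant2$, and the pairs $(B_6,\vp_6)$, $(B_6,\vp_1+\vp_6)$, $(D_6,\vp_5+\vp_6)$, have {\rm(FA)}.
\end{thm}
\begin{proof}
We apply Lemma~\ref{degen} to the spinor modules, as in~\cite{PY}. In each case $y$ will be an eigenvector of a one-parameter subgroup with non-zero weight, so $f(y)=0$ and $\g_y$ is graded. We shall find that $\dim\g_y=\dim\h$, so $Gy$ is dense in $\{f=0\}$. These orbits are described in~\cite{I,Po}.

\emph{Type $B_4$.} Use the gradings $\gt{so}_9=\bbk^7\oplus(\gt{so}_7\oplus\bbk)\oplus\bbk^7$ and $W=\bbk^8\oplus\bbk^8$, and take $y$ generic in one piece of $W$. One copy of $\bbk^7$ kills $y$ and the other acts on $y$ injectively. So $\g_y=\g_2\ltimes\bbk^7$. By Lemma~\ref{G2}, $I(\g_y)$ is polynomial with degrees $2$, $a\geqslant4$ and $c\geqslant5$. It contains $\bar R$, whose components of degrees $4$ and $6$ have dimensions $2$ and $3$. This forces $a=4$ and $c=6$, which are the degrees of $\gt{so}_7$.

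\emph{Types $D_6$ and $D_7$.} Write $\g=\Lambda^2E\oplus\gt{gl}(E)\oplus\Lambda^2E^*$. The three pieces act on $\Lambda E$ by multiplication, by the natural action minus half the trace, and by contraction. Take $y$ generic in $\Lambda^2\bbk^6$, respectively in $\Lambda^3\bbk^7$. Multiplication by $y$ is injective on $\Lambda^2E$. The stabiliser of $y$ in $\gt{gl}(E)$ is $\gt{sp}_6$, respectively $\g_2$. Its stabiliser in $\Lambda^2E^*$ is the $\gt{sp}_6$-module $\vp_2$, respectively $\g_2\subset\gt{so}_7$.

So $\g_y=\gt{sp}_6\ltimes\vp_2$ for $D_6$. By Proposition~\ref{selfadj} its degrees are $2,\dots,6$, the same as those of $\gt{sl}_6$.

For $D_7$ we get $\g_y=\g_2\ltimes\g_2^{\rm ab}$, where the ideal maps one copy of $\bbk^7$ in $\bbk^{14}$ to the other. Let $Q=G\ltimes m\bbk^{14}$ act on $\vp_6$ through $G$, and put $\gt a=\g_2\ltimes m\bbk^7$. Then $Q_x$ is connected, $\q_x=\gt a\oplus\gt a$ and $\q_y=\gt a\ltimes\gt a^{\rm ab}$. The algebra $I(\gt a)$ is polynomial. For $m=0$ this is Chevalley's theorem, and for $m=1$ it is Lemma~\ref{G2}. For $m=2$ it follows from Example~\ref{small}, since the generic stabiliser is $\gt{sl}_2$ and the $G_2$-invariants are generated by the three scalar products. By Example~\ref{takiff}, Lemma~\ref{degen}(iii) applies to $Q$.

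The last three pairs are obtained from the $D_7$-pairs by reductions along $\vp_1$, so Lemma~\ref{slice} covers them.
\end{proof}

\begin{thm}\label{B5}
The lifts $\hat p_2,\dots,\hat p_5$ of the coefficients of the characteristic polynomial of $\gt{sl}_5$ form a frame for $(B_5,\vp_5)$.
\end{thm}
\begin{proof}
We realise $W$ as the $\Spin_{12}$-module $\Lambda^{\rm even}E$ with $E=\bbk^6$; the two groups have the same basic invariant $f$~\cite{I}. Let $y\in\Lambda^2E$ be non-degenerate. It defines a symplectic form $\omega$ on $E$ and identifies $\bbk^{12}=E^*\oplus E$ with $E\oplus E$, carrying the quadratic form $\omega(u_1,u_2)$. Consider the curve
\[
x(\tau)=\frac{e^{\tau y}-e^{-\tau y}}{2\tau}=y+\frac{\tau^2y^3}{6}.
\]
For $\tau\ne0$ it is a sum of two pure spinors with transversal annihilators $\{(u,\pm\tau u)\}$. So $f(x(\tau))\neq0$, and the stabiliser of $x(\tau)$ in $\gt{so}_{12}$ consists of the matrices
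\begin{equation}\label{family}
\begin{pmatrix}a&C\\ \tau^2C&a\end{pmatrix},\qquad a\in\gt{sp}(E),\quad C\in\mathcal A,\quad\tr C=0 .
\end{equation}
It is identified with $\gt{sl}(E)$ by $M=a+\tau C$. By the previous proof, \eqref{family} gives the stabiliser for $\tau=0$ as well.

Let $\gt{so}_{11}$ be the stabiliser of $(u',u)$, where $\omega(u,u')=1$. The stabiliser $\h_\tau$ of $x(\tau)$ in $\gt{so}_{11}$ is cut out of~\eqref{family} by
\[
au'+Cu=0,\qquad au+\tau^2Cu'=0.
\]
For $\tau=0$ these are $5+6$ independent conditions. So $\dim\h_0=24$, and the $\Spin_{11}$-orbit of $y$ is dense in $\{f=0\}$. In particular, $\hat p_d(y)\neq0$. For $\tau\ne0$ the equations say that $Mv=0$ and $\phi M=0$, where $v=u+\tau u'$ and $\phi=\omega(u-\tau u',\cdot)$. Thus $\h_\tau=\gt{sl}(\ker\phi)$.

A linear form $\xi$ on $\gt{so}_{12}$ takes on~\eqref{family} the value $\tr(\alpha a)+\tr((S+\tau^2S')C)$. Here $\alpha\in\gt{sp}(E)$ and $S,S'\in\mathcal A$ depend only on $\xi$ and may be prescribed arbitrarily. This value equals $\tau^{-1}\tr(ZM)$ with $Z=S+\tau\alpha+\tau^2S'$. By~\eqref{compress}, the compression of $Z$ has characteristic polynomial
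\[
\chi_\tau(\lambda)=\frac{1}{2\tau}\,\omega\bigl(u-\tau u',\ \adj(\lambda-Z)(u+\tau u')\bigr).
\]
The numerator vanishes at $\tau=0$, because $\adj(\lambda-S)$ is self-adjoint. So $\chi_\tau$ is polynomial in $\tau$.

Take $\alpha=S'=0$, and let $S$ have three distinct eigenvalues $s_j$, with eigenprojections $\pi_j$. With $P=\prod(\lambda-s_j)$,
\[
\chi_0(\lambda)=\omega\bigl(u,\adj(\lambda-S)u'\bigr)=P(\lambda)^2\sum_j\frac{c_j}{\lambda-s_j},\qquad c_j=\omega(u,\pi_ju').
\]
Since $\Sp(E)$ is transitive on pairs with $\omega(u,u')=1$, the $c_j$ can be any numbers with sum $1$. So $\chi_0$ can be $P$ times any monic quadratic, that is, a generic monic quintic.

Shift $\lambda$ so as to remove the term $\lambda^4$ from $\chi_\tau$. The four remaining coefficients are polynomial in $\tau$, and at $\tau=0$ they are algebraically independent functions of $\xi$. For $\tau\neq0$ they span the lines containing the $\hat p_d(x(\tau))$. Hence at $\tau=0$ they are proportional to the $\hat p_d(y)$, which proves (F2).
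\end{proof}

\begin{rmk}\label{B5rmk}
In the proof of~\cite[Theorem~4.9]{PY}, $\h_0$ is taken to be $\gt{so}_5\ltimes\gS^2_0\bbk^5$. However, all the $\h_\tau$ contain the same $\gt{sp}_4$, and as modules over it they have simple summands of dimensions $10,5,4,4,1$. So $\h_0$ is a different algebra. The conclusion of that theorem is correct, as we have just seen.
\end{rmk}

\begin{thm}\label{chains}
All pairs in the chains
\begin{gather*}
(D_5,3\vp_1+\vp_4)\to(B_4,2\vp_1+\vp_4)\to(D_4,\vp_1+\vp_3+\vp_4)\to(B_3,2\vp_3)\to(G_2,\bbk^7),\\
(D_5,2\vp_1+\vp_4)\to(B_4,\vp_1+\vp_4)\to(D_4,\vp_1+\vp_3)\to(B_3,\vp_3),\\
(D_5,\vp_1+\vp_4)\to(B_4,\vp_4)
\end{gather*}
have frames.
\end{thm}
\begin{proof}
The generic stabiliser is constant along each chain, of type $A_2$, $G_2$ and $B_3$ respectively. The last pair of each chain has a frame consisting of lifts $\hat p_i$. For the first chain this is Lemma~\ref{G2}. For the other two, take the frame given by Lemma~\ref{degen}, and let the $p_i$ be its values at a generic point. Its members are homogeneous and vanish on no divisor, so they are the lifts of the $p_i$. We show that the lifts of the same $p_i$ form a frame for every pair in the chain.

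In the first two chains, each arrow can be realised along two different summands, up to triality. The only exception is $(B_4,\vp_1+\vp_4)$, whose reduction along $\vp_4$ leads directly to $(B_3,\vp_3)$. So Lemma~\ref{glue} applies step by step from right to left.

For $(D_5,\vp_1+\vp_4)$, Lemma~\ref{glue} leaves only the divisor $D$ on which the vector is isotropic. Here we follow~\cite[Theorem~4.11]{PY}. Write $\bbk^{10}=\bbk v\oplus\bbk^8\oplus\bbk v'$ with $v,v'$ isotropic, and $\vp_4=W_+\oplus W_-$ under $\Spin_8$. The unipotent radical of $G_v=\Spin_8\ltimes\bbk^8$ maps one summand, say $W_+$, to the other by Clifford multiplication. A non-isotropic $s\in W_+$ has $\bbk^8s=W_-$. So the orbits of the points $(v,s)$ fill a dense subset of $D$, and we may choose $s$ with all $\hat p_i(v,s)\ne0$.

For $t\ne0$, the spinor $s$ is non-isotropic for $G_{v+tv'}=\Spin_9$. Hence $(v+tv',s)$ has stabiliser $(\gt{so}_8)_s\simeq\gt{so}_7$, independent of $t$, and $\hat p_i(v+tv',s)$ lies on the fixed line $\bbk p_i$. The same is then true for $t=0$. So the $\hat p_i(v,s)$ are algebraically independent.
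\end{proof}

\begin{thm}\label{D6}
The pair $(D_6,2\vp_5)$ has a frame.
\end{thm}
\begin{proof}
The module $\vp_5$ carries an invariant symplectic form. Define $\mu(x_1,x_2)\in\gt{so}_{12}$ by $\tr(\mu(x_1,x_2)\xi)=\langle\xi x_1,x_2\rangle$. This is symmetric in $x_1$ and $x_2$. Put $T=\mu(x_1,x_2)^2$, an operator on $\bbk^{12}$.

Fix a generic $x_1$. Then $G_{x_1}=\SL(E)$, $\bbk^{12}=E\oplus E^*$ and $\vp_5=2\bbk\oplus\Lambda^2E\oplus\Lambda^2E^*$. The map $x_2\mapsto\mu(x_1,x_2)$ is the transpose of $\xi\mapsto\xi x_1$. So it is an equivariant surjection onto $\gt{sl}(E)^\perp=\bbk\oplus\Lambda^2E\oplus\Lambda^2E^*$. Therefore
\[
\mu(x_1,x_2)=\begin{pmatrix}s&A\\B&-s\end{pmatrix},\qquad T=\begin{pmatrix}s^2+AB&0\\0&s^2+BA\end{pmatrix},
\]
where $A,B$ are the non-trivial components of $x_2$, suitably normalised, and $s$ is an invariant linear function of $x_2$.

It follows that each of the three simple ideals of a generic stabiliser acts non-trivially on exactly one eigenspace of $T$. Label it by the corresponding eigenvalue. Then~\eqref{interp} defines equivariant rational maps $\Phi_0,\Phi_1,\Phi_2$ on $W$. They are symmetric in $x_1,x_2$ and homogeneous in each.

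For fixed $x_1$, the labels differ from those of Proposition~\ref{twoforms} by $s^2$. So the restrictions of the $\Phi_i$ differ from the frame found there by a unitriangular matrix over $\bbk[s]$, and they again form a frame. By symmetry the same holds for fixed $x_2$. Lemma~\ref{glue} completes the proof.
\end{proof}

Together with Example~\ref{small} and Lemma~\ref{frame}, these results justify every sign in Table~\ref{tab1}.

\section{Classification in the symplectic case}\label{s5}

The pairs $(C_n,\vp_2)$ and $(C_n,\vp_1+\vp_2)$ were settled in Proposition~\ref{selfadj}. The last row of Table~\ref{tab2} is covered by Example~\ref{small}. Two rows remain.

\begin{thm}\label{sp}
For $(\Sp_{2n},m\vp_1)$ with $m\leqslant2n-1$, the coefficients $F_d$ of~\eqref{border} with $1\leqslant d\leqslant e$ and $d\equiv e\pmod2$ form a frame.
\end{thm}
\begin{proof}
On a big open set, the radical $E_0$ of $b|_{E_x}$ has dimension at most $2$. Write $E_x=E_0\oplus E_1$. If $E_0=0$, the values $F_d(x)$ are the basic invariants of $\gt{sp}(E_x)$. Otherwise~\eqref{block} holds for block-diagonal $\xi$ and shows that they are algebraically independent. This proves (F2), and also (F1) for even $e$.

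Let $e$ be odd and $x$ generic, so that $E_0=\bbk e_0$. Then $F_1(x)$ is a non-zero multiple of $z=\xi(e_0,e_0)$. The connected isotropy group induces on $E_x$ the group $\Sp(E_1)$ and all shears $u\mapsto u+\psi(u)e_0$, $u\in E_1$. If $z\ne0$, a shear makes $\xi$ block-diagonal. So~\eqref{block} and Chevalley's theorem for $\gt{sp}(E_1)$ give
\[
I(\g_x)\subset\bbk[z^{\pm1},F_3(x),\dots,F_e(x)].
\]
To exclude negative powers of $z$, it suffices to show that $F_3(x),\dots,F_e(x)$ are algebraically independent modulo $z$.

For $e\geqslant3$, write $E_x=E_0'\perp E_1'$ with $e_0\in E_0'$ and $\dim E'_0=3$. If $z=0$, the determinant of $\lambda b+\xi$ on $E_0'$ does not depend on $\lambda$. So~\eqref{block} holds for this decomposition when $\xi$ is block-diagonal with $z=0$. It exhibits $(e-1)/2$ independent coefficients, as required.
\end{proof}

\begin{prop}\label{C3}
The pair $(C_3,\vp_3)$ has a frame.
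\end{prop}
\begin{proof}
Grade $\gt{sp}_6=\gS^2\bbk^3\oplus\gt{gl}_3\oplus\gS^2\bbk^{3*}$. Then $W$ has graded pieces of dimensions $1,6,6,1$, and the middle two are spaces of symmetric matrices. Let $y$ be a non-degenerate matrix in one of them; as before, $f(y)=0$. Its stabiliser in $\gt{gl}_3$ is $\gt{so}_3$. One outer piece of $\gt{sp}_6$ acts on $y$ injectively, and the other acts through the trace with respect to $y$.

So $\g_y=\gt{so}_3\ltimes\gS^2_0\bbk^3$ has dimension $8$, and $Gy$ is dense in $\{f=0\}$; cf.~\cite{I}. The generic stabiliser of $\gt{so}_3$ on $\gS^2_0\bbk^3$ is zero. Hence $I(\g_y)=\bbk[\gS^2_0\bbk^3]^{\SO_3}$ is polynomial with degrees $2$ and $3$. These are the degrees of $\gt{sl}_3$, so Lemma~\ref{degen} applies.
\end{proof}

This justifies Table~\ref{tab2} and completes the proof of Theorem~\ref{main}.

\end{document}
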